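\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\setlist[enumerate]{label=(\arabic*),font=\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{A Simple Combinatorial Algorithm for Weighted Matroid Intersection under Minimum Rank Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

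\begin{document}
\maketitle

\begin{abstract}
A minimum rank oracle for two matroids reports only the smaller of the two ranks of a set.
Oki (2026) proved that this is enough to solve weighted matroid intersection in strongly polynomial time, by building an extended formulation of a tangent cone and optimizing over it with Tardos' algorithm.

We give a shorter, elementary proof with the same bound on the number of oracle calls.
Our algorithm solves no linear program: it prunes two graphs by one local rule and computes longest paths in acyclic digraphs.
It works because of a threshold property.
Above some weight, the next optimal solution is a copy of one already computed, and below that weight the pruned graphs determine it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Weighted matroid intersection asks for a heaviest set, possibly of prescribed size, that is independent in two given matroids.
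It includes weighted bipartite matching and optimum branchings as special cases.
If each matroid has its own oracle, the problem is solved in strongly polynomial time by augmenting along paths formed by the two exchangeability graphs~\cite{edmonds1979,frank1981,lawler1975}.

B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{berczi2023} asked what remains possible when the two matroids share a single oracle, so that these graphs are hidden.
They solved the weighted problem for the oracle returning the sum of the two ranks, by emulating the Bellman--Ford algorithm.
The oracle returning the minimum of the two ranks is of special interest, since that function describes the matroid intersection polytope~\cite{edmonds1970}.
For this oracle, B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi~\cite{barasz2025} solved the unweighted problem and several weighted cases.
They also proved that it is NP-hard to find exchangeability graphs consistent with the oracle's answers.

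Oki~\cite{oki2026} recently solved the general weighted problem.
His proof describes a tangent cone of the common base polytope by the stable sets of a hypergraph, and decomposes these into stable sets of polynomially many bipartite graphs.
The weighted K\H{o}nig--Egerv\'ary theorem then gives an extended formulation, over which one optimizes by Tardos' algorithm~\cite{tardos1986} with a symbolic objective.
To our knowledge, this is the only previous proof.

\subsection{Our Contributions}

We give a simpler proof of the main theorem of~\cite{oki2026}.

\begin{theorem}[Oki~\cite{oki2026}]\label{thm:main}
Let two matroids on an $n$-element set $V$ be given by their minimum rank oracle, let $w\in\R^V$, and let $\kmax$ be the largest size of a common independent set.
Heaviest common independent sets of all sizes $k=0,1,\dots,\kmax$ can be computed in strongly polynomial time with $O(\kmax^3n^2)$ oracle calls in total.\footnote{As usual, $\kmax$ is read as $\max\{\kmax,1\}$ in this bound.}
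\end{theorem}

The proof consists of three short lemmas on top of two textbook facts, Edmonds' polytope theorem and the augmenting path theorem.
It needs no hypergraph decomposition, no extended formulation, and no algorithm for linear programming.
Duality appears only in the analysis.

We do not try to find consistent graphs, and settle for supergraphs of the true ones.
Such supergraphs certify some of the tight rank inequalities and miss others.
After pruning, every missed inequality can be uncrossed with every certified one.
In an uncrossed dual solution, the missed inequalities therefore involve only elements above some weight threshold.
On those elements, the solution we seek is itself an optimal solution of smaller size, which an earlier stage has already found.

Several ingredients are borrowed.
Queries that exchange at most two elements on each side were used in~\cite{barasz2025}, where their consequences are drawn by 2-SAT.
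Our pruning starts from essentially one half of the modified exchangeability graph of that paper.
Lemma~\ref{lem:oracle} is a version of~\cite[Lemmas~4 and~6]{oki2026}, and we include its proof.
Lexicographic tie-breaking is used as in~\cite{oki2026}.
Uncrossing is a classical technique, applied to functions like the minimum rank in~\cite{berczi2008} and in the min--max theorems of~\cite[Section~5]{oki2026}, which we do not revisit.
What is new is the pruning rule (Lemma~\ref{lem:prune}) and the reuse of earlier solutions that it permits (Lemma~\ref{lem:threshold}).

\subsection{Organization}

Section~\ref{sec:prelim} states the two textbook facts.
The pruning rule is the subject of Section~\ref{sec:super}.
Section~\ref{sec:algorithm} contains the algorithm and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\chi_S$ for the incidence vector of $S\subseteq V$, and $z(S)\coloneqq\sum_{v\in S}z_v$ for $z\in\R^V$.
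The symmetric difference of sets is denoted by $\symdif$.

\paragraph{Matroids.}
The two matroids have independent set families $\cI_1,\cI_2$ and rank functions $r_1,r_2$.
The oracle returns $\rmin(S)\coloneqq\min\{r_1(S),r_2(S)\}$, so a set $K$ is common independent exactly when $\rmin(K)=|K|$.
Given a common independent set $I$, we call $S\subseteq V$ \emph{tight} if $\rmin(S)=|I\cap S|$.

\begin{proposition}[{Edmonds~\cite{edmonds1970}; see~\cite[Section~41.4]{schrijver2003}}]\label{prop:polytope}
The convex hull of the incidence vectors of the common independent sets is $\{\xi\in\R_{\ge0}^V \mid \xi(S)\le\rmin(S)\ (S\subseteq V)\}$.
\end{proposition}

We use it through two standard consequences.

\begin{corollary}\label{cor:standard}
\begin{enumerate}
\item The maximum weight of a common independent set of size $j$ is a concave function of $j\in\{0,\dots,\kmax\}$.
\item If $u\in\R^V_{\ge0}$ and $I$ maximizes $u(I)$ among all common independent sets, then $u$ is a nonnegative combination of incidence vectors of tight sets.
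\end{enumerate}
\end{corollary}

\begin{proof}
(1) The midpoint of optimal solutions of sizes $j-1$ and $j+1$ satisfies the inequalities of Proposition~\ref{prop:polytope} for the matroids truncated to rank $j$.
Its coordinates sum to $j$, so it is a convex combination of common independent sets of size $j$.

(2) As $u\ge0$ and $\rmin$ is monotone, dropping the constraints $\xi\ge0$ does not change the maximum of $u^\top\xi$ over the polytope.
Now apply linear programming duality at $\chi_I$.
\end{proof}

\paragraph{Exchanges and walks.}
Let $I$ be a common independent set of size $k$.
An \emph{exchange} is a set $\{y\}$ or $\{x,y\}$ with $x\in I$ and $y\in V\setminus I$.
Let $E$ be the set of all exchanges, so that $|E|\le(k+1)n$, and put
\[
E_i\coloneqq\{e\in E\mid I\symdif e\in\cI_i\}\qquad(i=1,2).
\]
These are the exchangeability graphs, with the sources and sinks included as singletons.

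For a pair $A=(A_1,A_2)$ of subsets of $E$, an \emph{$A$-walk} is a sequence $y_0,x_1,y_1,\dots,x_m,y_m$ with $0\le m\le k$, $x_t\in I$, and $y_t\notin I$, such that
\begin{equation}\label{eq:walk}
\{y_0\},\{x_1,y_1\},\dots,\{x_m,y_m\}\in A_1,\qquad
\{y_0,x_1\},\dots,\{y_{m-1},x_m\},\{y_m\}\in A_2.
\end{equation}
Elements may repeat.
The \emph{displacement} of the walk is the vector $d\coloneqq\sum_t\chi_{\{y_t\}}-\sum_t\chi_{\{x_t\}}$.

\begin{proposition}[{augmenting path theorem; see~\cite[Sections~41.2--41.3]{schrijver2003}}]\label{prop:path}
Let $I$ be a heaviest common independent set of size $k<\kmax$.
Then some $(E_1,E_2)$-walk without repeated elements has displacement $\chi_J-\chi_I$, where $J$ is a heaviest common independent set of size $k+1$.
\end{proposition}

\paragraph{Computational model.}
\emph{Strongly polynomial time} means a number of arithmetic operations and comparisons polynomial in $n$, with all intermediate numbers of polynomial encoding length when $w$ is rational.

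\section{Supergraphs of the Exchangeability Graphs}\label{sec:super}

Fix a common independent set $I$.
We first determine what the oracle reveals about $E_1$ and $E_2$, and then use this to compute supersets of them.

\subsection{Tight Sets and Mixed Sets}

Call $Z\subseteq V$ \emph{mixed} if it contains a member of $E_1$ and a member of $E_2$, possibly the same one.
Say that an exchange $e$ \emph{raises} $S\subseteq V$ if $e\subseteq S\symdif I$, that is, if its element $y$ lies in $S$ and its element $x$, if any, does not.
Equivalently, $|(I\symdif e)\cap S|>|I\cap S|$.

\begin{lemma}\label{lem:oracle}
A set $S$ is tight if and only if $S\symdif I$ is not mixed.
\end{lemma}

\begin{proof}
We show that $r_i(S)>|I\cap S|$ if and only if a member of $E_i$ raises $S$.
If $e\in E_i$ raises $S$, then $(I\symdif e)\cap S$ is a member of $\cI_i$ larger than $I\cap S$.
Conversely, if $r_i(S)>|I\cap S|$, then $(I\cap S)\cup\{y\}\in\cI_i$ for some $y\in S\setminus I$.
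Either $\{y\}\in E_i$, or the unique circuit in $I\cup\{y\}$ contains some $x\in I\setminus S$, and then $\{x,y\}\in E_i$.
\end{proof}

Thus one oracle call decides whether a set is mixed.
A set is mixed exactly when it contains a mixed set $e\cup f$ with $e,f\in E$.
So after $|E|^2$ calls, every such question can be answered without the oracle.

\subsection{Pruning}\label{sec:pruning}

For $s\in V\setminus I$, we compute a pair $A(s)=(A_1,A_2)$ as follows.
Start from
\[
A_1\coloneqq E,\qquad A_2\coloneqq\{g\in E\mid \{s\}\cup g\text{ is mixed}\},
\]
and apply the following rule until no application deletes anything.
\begin{quote}
\textbf{Rule.}
Choose $i\in\{1,2\}$ and $e,f\in E$ with $e\cup f$ mixed.
Let $U$ be the union of the members of $A_i$ contained in $e\cup f$.
Delete from $A_{3-i}$ every $g$ such that $U\cup g$ is not mixed.
\end{quote}
There are at most $2|E|$ deletions, so this takes polynomial time.
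Call $S\subseteq V$ \emph{certified} if, for at least one $i$, no member of the final set $A_i$ raises $S$.
Summing over the exchanges in the corresponding list in~\eqref{eq:walk} gives
\begin{equation}\label{eq:certified}
d(S)\le0\quad\text{whenever $S$ is certified and $d$ is the displacement of an $A(s)$-walk.}
\end{equation}

\begin{lemma}\label{lem:prune}
If $\{s\}\in E_1$, then $A(s)$ has the following properties.
\begin{enumerate}
\item $E_1\subseteq A_1$ and $E_2\subseteq A_2$.
\item Every tight set containing $s$ is certified.
\item If $S$ is certified and $T$ is tight but not certified, then $S\cap T$ and $S\cup T$ are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds at the start because $\{s\}\in E_1$.
In an application of the rule, $e\cup f$ contains a member of $E_i\subseteq A_i$, and hence so does $U$.
Therefore no member of $E_{3-i}$ is deleted.

(2) If $S\ni s$ is tight and $g$ raises $S$, then $\{s\}\cup g\subseteq S\symdif I$ is not mixed by Lemma~\ref{lem:oracle}.
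Hence $g\notin A_2$.

(3) Choose $i$ such that no member of $A_i$ raises $S$, and suppose that $R\in\{S\cap T,S\cup T\}$ is not tight.
Then $R\symdif I$ contains a mixed set $e\cup f$.
Define $U$ as in the rule.
Any exchange that raises $R$ raises $S$ or $T$.
So every member of $A_i$ contained in $e\cup f$ raises $T$, which means that $U\subseteq T\symdif I$.
Now if $g$ raises $T$, then $U\cup g\subseteq T\symdif I$ is not mixed, and $g\notin A_{3-i}$ because the rule deletes nothing more.
Thus $T$ is certified, a contradiction.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\subsection{Lexicographic Tie-Breaking}

Number the elements $v_1,\dots,v_n$ and let $\eta_{v_t}\coloneqq(n+1)^t$.
Replacing $w$ by $w+\varepsilon\eta$ for a sufficiently small $\varepsilon>0$ creates no new optimal solutions, and lets us assume that
\begin{equation}\label{eq:generic}
w^\top z\ne0\quad\text{for every nonzero $z\in\Z^V$ with $|z_v|\le n$ for all $v$.}
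\end{equation}
The algorithm uses the weights only through the signs of such numbers $w^\top z$.
It can therefore compare the original weight first and $\eta$ second, and never needs $\varepsilon$.
By~\eqref{eq:generic}, the elements have distinct weights, and for each $j\le\kmax$ there is a unique heaviest common independent set $I_j$ of size $j$.

\subsection{Algorithm Description}

We start with $I_0=\emptyset$ and run Algorithm~\ref{alg:stage} for $k=0,1,\dots$ until it reports $k=\kmax$.
A stage tries every first element $s$ of the augmenting path, every set $H$ of heaviest elements, and every earlier solution $I_j$ as the part of $I_{k+1}$ inside $H$.
The part outside $H$ is read off a best walk.
Wrong guesses do no harm, because all candidates are tested at the end.

\begin{algorithm}[ht]
\caption{Stage $k$}\label{alg:stage}
\begin{algorithmic}[1]
\Require the oracle, the weights $w$, and the sets $I_0,\dots,I_k$
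\Ensure $I_{k+1}$, or the report ``$k=\kmax$''
\State Put $I\coloneqq I_k$ and query which of the sets $e\cup f$ $(e,f\in E)$ are mixed\label{line:query}
\For{$s\in V\setminus I$, \ $h\in\{0,\dots,n\}$, and $j\in\{0,\dots,k\}$}
  \State Compute $A(s)$, and let $H$ consist of the $h$ heaviest elements of $V$
  \If{some $A(s)$-walk has a displacement $d$ with $d(H)=j-|I\cap H|$}
    \State Choose such a $d$ maximizing $\sum_{v\notin H}w_vd_v$\label{line:walk}
    \State Record the candidate $I_j\cup\{v\in V\setminus H\mid(\chi_I+d)_v=1\}$
  \EndIf
\EndFor
\State \Return the heaviest candidate $K$ with $\rmin(K)=|K|=k+1$, or ``$k=\kmax$'' if there is none\label{line:test}
\end{algorithmic}
\end{algorithm}

Deciding whether the walk exists and finding it in line~\ref{line:walk} is a longest path computation in an acyclic digraph with $O((k+1)^2n)$ nodes.
A node records a position in the walk, the element at that position, and the value of $d(H)$ accumulated so far.

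\subsection{Correctness}

Let $k<\kmax$, and write $I\coloneqq I_k$, $J\coloneqq I_{k+1}$, and $d^*\coloneqq\chi_J-\chi_I$.
By Proposition~\ref{prop:path}, $d^*$ is the displacement of an $(E_1,E_2)$-walk without repeated elements.
Let $s$ be its first element, so that $s\in J\setminus I$ and $\{s\}\in E_1$.
Below, ``tight'' refers to $I$ and ``certified'' to $A(s)$.

\begin{lemma}\label{lem:threshold}
There is $\theta\in\R$ such that $H=\{v\in V\mid w_v>\theta\}$ has the following properties.
\begin{enumerate}
\item $J\cap H=I_j$ for some $j\le k$.
\item If $d$ is the displacement of an $A(s)$-walk and $d(H)=d^*(H)$, then $\sum_{v\notin H}w_vd_v\le\sum_{v\notin H}w_vd^*_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq w(J)-w(I)$.
By Corollary~\ref{cor:standard}(1), both $I$ and $J$ maximize $w(K)-\gamma|K|$ over all common independent sets $K$.
Hence $w_v\ge\gamma$ on $I\cup J$, and both sets also maximize $u(K)$, where $u_v\coloneqq\max\{w_v-\gamma,0\}$.
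By Corollary~\ref{cor:standard}(2), we can write $u=\sum_S\lambda_S\chi_S$ with $\lambda\ge0$, where $S$ ranges over the nonempty tight sets.
These vectors $\lambda$ form a compact set.
Choose one that maximizes $\sum_S\lambda_S|S|^2$, and let $\cF$ be its support.
Since $u(J)=u(I)$ and $|J\cap S|\le\rmin(S)=|I\cap S|$ for $S\in\cF$, we have
\begin{equation}\label{eq:slack}
|J\cap S|=\rmin(S)=|I\cap S|\qquad(S\in\cF).
\end{equation}

Every certified $S\in\cF$ is comparable under inclusion with every uncertified $T\in\cF$.
Otherwise, by Lemma~\ref{lem:prune}(3), we could move a small amount of $\lambda$ from $S$ and $T$ to $S\cup T$ and $S\cap T$, ignoring the latter if it is empty.
This preserves $u$ and increases $\sum_S\lambda_S|S|^2$.

Let $H$ be the union of the uncertified members of $\cF$.
Let $\cF_{\mathrm{in}}$ consist of the members of $\cF$ contained in $H$, and let $\cF_{\mathrm{out}}\coloneqq\cF\setminus\cF_{\mathrm{in}}$.
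A member of $\cF_{\mathrm{out}}$ is certified and lies in no uncertified member of $\cF$, so it contains all of them and hence contains $H$.
Put $\mu\coloneqq\sum_{S\in\cF_{\mathrm{out}}}\lambda_S$ and $\theta\coloneqq\gamma+\mu$.
For $v\notin H$ we have $w_v-\gamma\le u_v\le\mu$.
For $v\in H$ we have $u_v>\mu\ge0$, and so
\[
w_v-\theta=u_v-\mu=\sum_{S\in\cF_{\mathrm{in}}:\,v\in S}\lambda_S>0.
\]
Thus $H=\{v\in V\mid w_v>\theta\}$.

(1) Let $j\coloneqq|J\cap H|$.
By Lemma~\ref{lem:prune}(2) we have $s\notin H$, and so $j\le k$.
By~\eqref{eq:slack}, every common independent set $K$ of size $j$ satisfies
\[
w(K)-j\theta\le\sum_{v\in K\cap H}(w_v-\theta)
=\sum_{S\in\cF_{\mathrm{in}}}\lambda_S|K\cap S|
\le\sum_{S\in\cF_{\mathrm{in}}}\lambda_S|J\cap S|
=w(J\cap H)-j\theta.
\]
Hence $J\cap H=I_j$.

(2) Let $z\coloneqq d-d^*$.
Then $z(H)=0$, and $z(V\setminus H)=0$ because $d(V)=d^*(V)=1$.
For $S\in\cF_{\mathrm{out}}$, \eqref{eq:certified} and~\eqref{eq:slack} give $d(S)\le0=d^*(S)$, so $z(S\setminus H)=z(S)\le0$.
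Finally, if $w_v<\gamma$, then $v\notin I\cup J$ and $z_v=d_v\ge0$.
Therefore
\[
\sum_{v\notin H}w_vz_v=\sum_{v\notin H}(w_v-\gamma)z_v
\le\sum_{v\notin H}u_vz_v
=\sum_{S\in\cF_{\mathrm{out}}}\lambda_S\,z(S\setminus H)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=\kmax$, no candidate passes the test in line~\ref{line:test}, and the report is correct.
If $k<\kmax$, consider the iteration with $s$ as above and with $H$ and $j$ from Lemma~\ref{lem:threshold}.
By Lemma~\ref{lem:prune}(1), $d^*$ is the displacement of an $A(s)$-walk, and $d^*(H)=j-|I\cap H|$.
By Lemma~\ref{lem:threshold}(2), it attains the maximum in line~\ref{line:walk}.
The vector $d$ chosen there satisfies $|d_v-d^*_v|\le k+1\le n$, so~\eqref{eq:generic} forces $d$ to agree with $d^*$ outside $H$.
The recorded candidate is thus $I_j\cup(J\setminus H)=J$, and line~\ref{line:test} returns it.

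Stage $k$ calls the oracle at most $(k+1)^2n^2$ times in line~\ref{line:query}, at most $n(n+1)(k+1)$ times in line~\ref{line:test}, and nowhere else.
Summing over $k=0,\dots,\kmax$ gives $O(\kmax^3n^2)$ calls.
The remaining work consists of polynomially many prunings and longest path computations, each taking a number of steps polynomial in $n$.
Weights are only added, subtracted, and compared.
Every weight value that arises is an integer combination of the entries of the input vector, or of $\eta$, with coefficients at most $n$ in absolute value.
Hence the running time is strongly polynomial.
\end{proof}

\end{document}
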